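\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\claim}[2]{\medskip\noindent\textit{Claim #1. #2}\smallskip}

\begin{document}
\title{Superstable groups and trees: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of Ould Houcine on superstable groups acting on $\Lambda$-trees, for $\Lambda=\Z$ or $\R$. An $\omega$-stable group has only trivial actions on simplicial trees. A superstable group with an irreducible action interprets a simple group with such an action. A minimal group of finite Lascar rank has a section which is either soluble, or simple with a Borel family of nilpotent subgroups.

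The main simplification is that the Borel family can be read off the tree. Its members are the translation groups of the axes, and each is defined by two Engel equations. We obtain in addition that these groups are connected, that they contain all hyperbolic elements, and that the simple case never occurs for $\Lambda=\Z$.
\end{abstract}
\maketitle

\section{Introduction}

How far is superstability compatible with acting on a tree? Poizat \cite{Poizat83} showed that the infinite dihedral group is the only superstable nontrivial free product, and Jaligot \cite{Jaligot12} adapted his argument to many amalgams and HNN-extensions. For arbitrary actions, the known structure theorems are those of Ould Houcine \cite{OH}. We reprove all three of them here.

Throughout, $\Lambda$ is $\Z$ or $\R$, so a $\Lambda$-tree is a simplicial tree or a real tree. An action is \emph{trivial} when no element is hyperbolic.

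\begin{thm}[{\cite[Theorem 1.1]{OH}}]\label{thm1}
An $\omega$-stable group has no nontrivial action on a simplicial tree.
\end{thm}

We write $U$ for the Lascar rank. A group is \emph{$\alpha$-connected} when it is connected and has rank $\omega^\alpha n$ for some integer $n\geq 1$.

\begin{thm}[{\cite[Theorem 1.3]{OH}}]\label{thm2}
Consider a nontrivial action of a superstable group $G$ on a $\Lambda$-tree. Assume either that it is irreducible, or that $\Lambda=\Z$ and $G$ is $\alpha$-connected. Then there are definable subgroups $K\lhd P\leq G$ such that $P/K$ is simple and acts irreducibly, hence nontrivially, on a $\Lambda$-tree.
\end{thm}

\begin{cor}[{\cite[Corollaries 1.2, 1.4, 1.5]{OH}}]\label{cor1}
Nontrivial amalgams and HNN-extensions are not $\omega$-stable. Let $G$ be superstable, and either $\alpha$-connected with a nontrivial action on a simplicial tree, or a nontrivial amalgam $G_1*_AG_2$ with $[G_1:A]\neq 2$. Then $G$ interprets a simple superstable group which acts nontrivially on a simplicial tree and is not $\omega$-stable.
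\end{cor}

The third theorem needs some vocabulary. A definable set $X\subseteq G$ is \emph{generic} if finitely many of its translates cover $G$, and \emph{generous} if $X^G=\bigcup_{g\in G}X^g$ is generic. A \emph{Borel family} is a conjugacy class of definable generous subgroups of finite index in their normalizers. A subgroup is \emph{equationally-definable} if it is the solution set of finitely many equations with coefficients in $G$.

\begin{thm}\label{thm3}
Let $G$ be superstable of finite Lascar rank, with a nontrivial action on a $\Lambda$-tree. Assume that every definable subgroup of smaller rank which has a nontrivial action on a $\Lambda$-tree is nilpotent-by-finite. Then there are definable subgroups $H_1\lhd H_2\lhd G$, with $G/H_2$ finite, satisfying one of the following.

\smallskip
$(1)$ $H_1$ is connected and has only trivial actions on $\Lambda$-trees, while $H_2/H_1$ is soluble and has a nontrivial one.

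$(2)$ $\Lambda=\R$, and $H_2/H_1$ is simple and acts nontrivially on a $\Lambda$-tree. It has a Borel family $\mathcal B$ of connected, nilpotent, equationally-definable subgroups, and every hyperbolic element lies in a member of $\mathcal B$.
\end{thm}

This contains \cite[Theorem 1.7]{OH}, which has the same hypotheses and the same case (1). In case (2), that theorem gives an $m$ such that each hyperbolic $g$ has a power $g^n$, $1\leq n\leq m$, in a member of $\mathcal B$; here $m=1$. It also says that if $\Lambda=\Z$ in case (2), then $H_2/H_1$ is an amalgam over a subgroup of biindex $2$ in both factors; here we prove that this situation does not arise.

The only substantial tool we quote is the Indecomposability Theorem of Berline and Lascar, which is also used in \cite{OH}. The proofs in \cite{OH} rely in addition on Macintyre's theorem, on Baudisch's normal series and his theorem on locally soluble subgroups \cite{Baudisch}, and on equational envelopes of soluble subgroups. They build the Borel family from a special notion of connected component and an analysis of maximal intersections. Its conjugacy requires a case analysis showing that finitely many translates of the set of elliptic elements cannot cover the group, and the case $\Lambda=\Z$ requires a computation with normal forms. All of this is avoided below, mostly by proving first that the stabilizer of an axis is definable.

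Section 2 states the standard facts that we quote. Sections 3 and 4 contain lemmas on trees and on superstable groups respectively. Section 5 constructs the Borel family. The theorems are deduced in Section 6, and Section 7 records which ideas are borrowed.

\section{Background}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The Engel words are $[x,{}_0\,y]=x$ and $[x,{}_{c+1}\,y]=[[x,{}_c\,y],y]$.

\subsection{Actions on trees}
We subdivide simplicial trees so that there are no inversions, and we replace real trees by their completions. This changes neither the hyperbolic elements nor the type of the action. Ends are equivalence classes of infinite rays, and $\ell$ is the translation length. The following facts are classical; see \cite{CM} and \cite[Chapter 3]{Chiswell}.

\begin{itemize}
\item[(T1)] A hyperbolic element $g$ preserves exactly one line $L$, its \emph{axis}, and fixes no ends but the two ends of $L$. Its nonzero powers have axis $L$, and $g^x$ has axis $x^{-1}L$. Passing to a nonempty invariant subtree does not change $\ell$.
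\item[(T2)] A group without hyperbolic elements fixes a point, or else fixes exactly one end.
\item[(T3)] If $G$ fixes an end, then $\ell=|\rho|$ for a homomorphism $\rho:G\to\Lambda$, the signed shift towards that end.
\item[(T4)] A nontrivial action is irreducible (that is, neither abelian nor dihedral) if and only if no set of one or two ends is invariant. Irreducibility depends only on $\ell$, and it implies that the group has a free subgroup of rank $2$.
\end{itemize}

We often use two consequences. First, \emph{a soluble-by-finite group has no irreducible action}. Second, \emph{a nontrivial action of a perfect group is irreducible}: a perfect group preserving a set of one or two ends fixes them, and then $\rho=0$ in (T3).

\subsection{Superstable groups}
Groups may carry extra structure, and definable sections carry the induced structure. Let $G$ be superstable. The group $G$ itself need not be saturated, so we fix a monster model $G^*\succ G$. Unless stated otherwise, ``definable'' means definable over $G$, and ranks of elements are taken over $G$. If $X$ is definable, $X^*$ is the corresponding subset of $G^*$. Type-definable sets are subsets of $G^*$. For the following facts see \cite{BL} and \cite[Chapters 1, 5, 6]{Poizat}.

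\begin{itemize}
\item[(S1)] If $H\leq G$ is definable, then $U(H)+U(G/H)\leq U(G)$, and $U(H)=U(G)$ exactly when $H$ has finite index. A proper type-definable subgroup of a connected type-definable group has smaller rank. In finite rank, $U(a,b)=U(a/b)+U(b)$.
\item[(S2)] Any intersection of conjugates of a definable subgroup is a finite subintersection. A subgroup of $G^*$ which is type-definable over $G$ is an intersection of groups $H^*$ with $H\leq G$ definable. If it is normal, the groups $H$ can be taken normal.
\item[(S3)] A definable subset of $G$ is generic exactly when it has rank $U(G)$. So if a union of two definable sets is generic, one of them is. If $G$ is connected, any two generic definable sets meet.
\item[(S4)] If $U(G)=\omega^\alpha n+\beta$ with $n\geq1$ and $\beta<\omega^\alpha$, then $G^*$ has a connected normal subgroup of rank $\omega^\alpha n$ which is type-definable over $G$. It is called the \emph{$\alpha$-connected component}.
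\end{itemize}

We need the Indecomposability Theorem \cite[V, Theorem 3.1]{BL} only for $\alpha$-connected groups and for their orbits, which are $\alpha$-indecomposable by \cite[VI, Lemma 2.3]{BL}.

\begin{thm}[Berline--Lascar]\label{indec}
Suppose $U(G)<\omega^{\alpha+1}$. Let $(X_i)$ be a family of sets, each of the form $\Delta$ or $a^{-1}a^\Delta$, where $a\in G^*$ and $\Delta\leq G^*$ is type-definable and $\alpha$-connected. Then the subgroup generated by the $X_i$ is a product of finitely many of the sets $X_i^{\pm1}$. It is type-definable, and is trivial or $\alpha$-connected. \qed
\end{thm}

\begin{cor}\label{comm}
If $G$ is $\alpha$-connected and $N$ is any normal subgroup of $G$, then $[N,G]$ is definable, and is trivial or $\alpha$-connected.
\end{cor}

\begin{proof}
Apply the theorem to the sets $(a^{-1}a^G)^*$, $a\in N$. The resulting finite product is definable, and its points in $G$ form the subgroup generated by the sets $a^{-1}a^G$.
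\end{proof}

\section{Subgroups of groups acting on trees}

In this section $G$ is any group with a nontrivial action on a $\Lambda$-tree.

\begin{lem}\label{normal}
Let $N\lhd G$.

$(1)$ If $N$ has no hyperbolic element, then $G/N$ acts on a $\Lambda$-tree with $\ell(gN)=\ell(g)$ for all $g\in G$.

$(2)$ If $N$ has a hyperbolic element and $G$ acts irreducibly, then so does $N$.
\end{lem}

\begin{proof}
(1) If $N$ has fixed points, they form a $G$-invariant subtree, on which $G/N$ acts. Otherwise $N$ fixes a unique end, which is then fixed by $G$. The homomorphism $\rho$ of (T3) vanishes on $N$, and makes $G/N$ act on $\Lambda$ by translations.

(2) Let $h\in N$ be hyperbolic. An end with finite $N$-orbit is fixed by a nonzero power of $h$, so there are at most two such ends. They form a $G$-invariant set, so there are none.
\end{proof}

For an axis $L$, let $M(L)$ be its setwise stabilizer in $G$. Let $B(L)$ be the subgroup of $M(L)$ which fixes both ends of $L$, that is, which acts on $L$ by translations. It has index at most $2$ in $M(L)$. By (T3) there is a nonzero homomorphism $\rho:B(L)\to\Lambda$ whose kernel is the set of elliptic elements of $B(L)$. For $c\geq1$ and $g\in G$, put
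\[
E_c(g)=\{x\in G \mid [x,{}_c\,g]=1 \text{ and } [g,{}_c\,x]=1\}.
\]

\begin{lem}\label{engel}
Let $g$ be hyperbolic with axis $L$, and let $H$ be a subgroup containing $g$.

$(1)$ If $H$ is nilpotent of class at most $c$, then $H\subseteq E_c(g)\subseteq B(L)$.

$(2)$ If $H$ is nilpotent-by-finite, then $H\leq M(L)$.
\end{lem}

\begin{proof}
If $[x,g]=(g^x)^{-1}g$ preserves $L$, so does $g^x$. The axis $x^{-1}L$ of $g^x$ is then $L$, so $x$ preserves $L$. By induction on $c$,
\begin{equation}\label{eq}
[x,{}_c\,g]=1\quad\Longrightarrow\quad x\in M(L).
\end{equation}

(1) The first inclusion is clear. If $x\in M(L)$ reverses $L$, then $\rho([h,x])=-2\rho(h)$ for all $h\in B(L)$, so $\rho([g,{}_c\,x])=(-2)^c\rho(g)\neq0$. Together with \eqref{eq}, this gives the second inclusion.

(2) Let $N\lhd H$ have finite index and be nilpotent of class $c$. Replace $g$ by a nonzero power lying in $N$. For $x\in H$ we have $[x,g]\in N$, hence $[x,{}_{c+1}\,g]=1$, and \eqref{eq} applies.
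\end{proof}

\section{Quotients of superstable groups}

\begin{lem}\label{cyclic}
Neither an $\omega$-stable abelian group nor an $\alpha$-connected superstable group has a nonzero homomorphism to $\Z$.
\end{lem}

\begin{proof}
If an abelian group $A$ has such a homomorphism, the definable subgroups $2^kA$ decrease strictly, since their images do. This is impossible if $A$ is $\omega$-stable. It is also impossible if $A$ is connected and superstable: each $2^kA$ is then connected, being a definable image of $A$, so the ranks would decrease strictly. If $G$ is $\alpha$-connected, apply this to $A=G/[G,G]$, which is interpretable by Corollary \ref{comm}.
\end{proof}

\begin{prop}\label{series}
Let $G$ be superstable, with $\omega^\alpha\leq U(G)<\omega^{\alpha+1}$.

$(1)$ $G$ has definable normal subgroups $P\leq R$ such that $U(G/R)<\omega^\alpha$, the group $R/P$ is soluble, and $P$ is perfect and either trivial or $\alpha$-connected.

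$(2)$ If $P\neq1$, there is a definable $K\lhd P$ with $P/K$ simple and $U(K)<U(P)$.
\end{prop}

\begin{proof}
(1) Let $\Gamma\lhd G^*$ be the $\alpha$-connected component. By Theorem \ref{indec}, the terms of its derived series are type-definable, and trivial or $\alpha$-connected. By (S1) the series stops at a perfect group $\Delta=\Gamma^{(k)}$. By Theorem \ref{indec} again, $\Delta$ is a product of finitely many sets $(a^{-1}a^\Delta)^{\pm1}$ with $a\in\Delta$. Since $\Delta$ is normal in $G^*$,
\[
a^{-1}a^\Delta\subseteq a^{-1}a^{G^*}\subseteq\Delta .
\]
So $\Delta$ is also the product of the corresponding sets $(a^{-1}a^{G^*})^{\pm1}$, and is therefore definable with parameters in $G^*$. It is invariant under the automorphisms fixing $G$, so $\Delta=P^*$ for a definable $P\lhd G$. Every element of $P^*$ is a product of boundedly many commutators of elements of $P^*$. This is a first-order property, so $P$ is perfect.

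Let $w$ be the word such that $w=1$ is the law for derived length at most $k$. The values of $w$ on $\Gamma$ lie in $P^*$. By (S2) and compactness, the same holds on $R^*$ for some definable $R\lhd G$ with $\Gamma\leq R^*$. Then $R/P$ is soluble. Finally $U(\Gamma)+U(G/R)\leq U(G)$ by (S1), whence $U(G/R)<\omega^\alpha$.

(2) For $N\lhd P$, the group $[N,P]$ is definable and connected by Corollary \ref{comm}, and its rank is one of the finitely many ordinals $\omega^\alpha j\leq U(P)$. Choose a proper normal subgroup $N$ for which $D=[N,P]$ has maximal rank, and define $K$ by $K/D=Z(P/D)$. Then $K$ is definable and contains $N$. It is proper, since $[K,P]\leq D\leq N$ and $P$ is perfect. Hence $U(K)<U(P)$.

Let $N_1$ be a proper normal subgroup of $P$ containing $K$. The connected group $[N_1,P]$ contains $D$ and its rank is no larger, so it equals $D$. Thus $N_1\leq K$, and $P/K$ is simple.
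\end{proof}

\section{Axes \& Borel families}

\begin{prop}\label{borel}
Let $S$ be a simple superstable group of finite Lascar rank with a nontrivial action on a $\Lambda$-tree. Assume that every proper definable subgroup containing a hyperbolic element is nilpotent-by-finite. Then the groups $B(L)$, where $L$ runs over the axes, form a Borel family of connected, nilpotent, equationally-definable subgroups. Moreover $\Lambda=\R$.
\end{prop}

\begin{proof}
Being infinite and simple, $S$ is connected and perfect. In particular it acts irreducibly. Let $g$ be any hyperbolic element and $L$ its axis. Put $M=M(L)$ and $B=B(L)$, and note that $M\neq S$.

\claim{1}{$M$ and $B$ are definable and nilpotent-by-finite.}

The centralizer $C$ of $g$ is an infinite definable subgroup of $M$. Let $\Delta\leq C^*$ be its connected component, and let $\Gamma$ be generated by the groups $\Delta^m$, $m\in M$. By Theorem \ref{indec},
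\[
\Gamma=\Delta^{m_1}\cdots\Delta^{m_r}\subseteq(C^{m_1}\cdots C^{m_r})^*
\]
for some $m_i\in M$. So $\Gamma$ is type-definable over $S$, and $\Gamma\neq S^*$ because $C^{m_1}\cdots C^{m_r}\subseteq M\neq S$. By (S2), $\Gamma\leq H^*$ for a proper definable subgroup $H$ of $S$. Since $M$ normalizes $\Gamma$, (S2) allows us to replace $H$ by the intersection of its $M$-conjugates.

Now $M\leq N_S(H)$ and $1\neq H\neq S$. By simplicity the definable group $N_S(H)$ is proper. It contains $g$, so it is nilpotent-by-finite, and it lies in $M$ by Lemma \ref{engel}(2). Hence $M=N_S(H)$.

Let $N$ be a nilpotent subgroup of finite index in $M$, of class $c$, and let $h\in N$ be a nonzero power of $g$. By Lemma \ref{engel}(1), $N\subseteq E_c(h)\subseteq B$. So $B$ is a finite union of translates of $E_c(h)$, and is definable.

\claim{2}{A generic definable subset $X$ of $B$ contains a hyperbolic element and is generous in $S$.}

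The elliptic elements of $B$ form the subgroup $\ker\rho$, which has infinite index. This proves the first assertion.

A hyperbolic element of $M\cap M^s$ preserves both $L$ and $s^{-1}L$, which forces $s\in M$. So the definable set $B\cap\bigcup_{s\notin M}M^s$ has no hyperbolic element, and is not generic in $B$. After removing it from $X$, we have
\[
X^s\cap X^t\neq\emptyset\quad\Longrightarrow\quad Ms=Mt,
\]
and this first-order statement also holds in $S^*$. Take $x\in X^*$ with $U(x)=U(B)=U(M)$, take $s\in S^*$ with $U(s/x)=U(S)$, and put $y=x^s$. The coset $M^*s$ is definable over $S\cup\{y\}$, so $U(s/y)\leq U(M)$. Therefore
\[
U(M)+U(S)=U(x,s)=U(y,s)\leq U(y)+U(M).
\]
Thus $U(y)=U(S)$, and $X^S$ is generic.

\claim{3}{Let $L'$ be an axis, and let $X$ and $Y$ be generic definable subsets of $B$ and of $B(L')$ respectively. Then some $s\in S$ satisfies $sL=L'$ and $X\cap Y^s\neq\emptyset$.}

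By Claim 2, applied to $L'$, the set $Y^S$ is generic in $S$. It is disjoint from $(X\setminus Y^S)^S$. As $S$ is connected, Claim 2 shows that $X\setminus Y^S$ is not generic in $B$. Hence $X\cap Y^S$ is generic in $B$, and contains a hyperbolic element $y^s$ with $y\in Y$. The axis of this element is both $L$ and $s^{-1}L'$.

\claim{4}{$B$ is connected and nilpotent.}

Suppose that $B$ has a proper definable subgroup $B_1$ of finite index. Intersecting its finitely many $M$-conjugates, we may assume $B_1\lhd M$. Apply Claim 3 with $L'=L$, $X=B_1$ and $Y=B\setminus B_1$. It gives $s\in M$ with $X\cap Y^s\neq\emptyset$, which is absurd since $Y^s=Y$.

A connected group $B$ with a nilpotent subgroup $N$ of finite index is nilpotent, by induction on the class of $N$. Indeed, if $N=1$ then $B=1$. Otherwise the elements of $Z(N)$ have centralizers of finite index, so they are central in $B$, and the image of $N$ in the connected group $B/Z(B)$ has smaller class.

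\medskip
We now conclude. We have $B^s=B(s^{-1}L)$, and this group contains $g$ only if $s\in M$. So $N_S(B)=M$, in which $B$ has index at most $2$. The groups $B(L)$ are generous by Claim 2, and form one conjugacy class by Claim 3. If $c$ is the nilpotency class of $B$, then $B=E_c(g)$ by Lemma \ref{engel}(1). Finally, $B$ is $0$-connected and $\rho:B\to\Lambda$ is nonzero, so $\Lambda\neq\Z$ by Lemma \ref{cyclic}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $g\in G$ is hyperbolic, with axis $L$. The definable abelian group $Z(C_G(g))$ contains $g$, so it lies in $B(L)$ by Lemma \ref{engel}(1). The restriction of $\rho$ to it contradicts Lemma \ref{cyclic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose first that $\Lambda=\Z$ and $G$ is $\alpha$-connected. By (T3) and Lemma \ref{cyclic}, $G$ fixes no end. If $G$ preserved a pair of ends, these would be the ends of the axis $L$ of a hyperbolic element $g$, and some $x$ would reverse $L$. Then $[G,G]\leq B(L)$ and $\rho([g,x])=-2\rho(g)\neq0$. This contradicts Lemma \ref{cyclic}, as $[G,G]$ would be $\alpha$-connected by Corollary \ref{comm}. So the action is irreducible under either hypothesis.

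We treat irreducible actions by induction on $U(G)$. Take $P\leq R$ as in Proposition \ref{series}. If $R$ has no hyperbolic element, then $G/R$ acts irreducibly by Lemma \ref{normal}(1) and has smaller rank, so induction applies.

Otherwise $R$ acts irreducibly by Lemma \ref{normal}(2). The soluble group $R/P$ has no irreducible action, so $P$ has a hyperbolic element by Lemma \ref{normal}(1). Hence $P$ acts irreducibly. Take $K\lhd P$ as in Proposition \ref{series}(2). If $K$ has a hyperbolic element, it acts irreducibly and has smaller rank than $G$, so induction applies. If not, the simple group $P/K$ acts irreducibly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
A nontrivial splitting gives a nontrivial action on its Bass--Serre tree \cite{Serre}. For $G_1*_AG_2$ with $[G_1:A]>2$, the group $G_1$ fixes a vertex and permutes the edges at that vertex transitively. There are at least three such edges, so every orbit of ends has at least three elements, and the action is irreducible. Now apply Theorems \ref{thm1} and \ref{thm2}.
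\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $P\leq R$ as in Proposition \ref{series}, with $\alpha=0$. Then $R$ has finite index, so it contains a hyperbolic element.

\smallskip
\noindent\textit{Case 1. Every action of $P$ on a $\Lambda$-tree is trivial.}
By Lemma \ref{normal}(1), the soluble group $R/P$ has a nontrivial action. So (1) holds with $H_1=P$ and $H_2=R$.

\smallskip
\noindent\textit{Case 2. $P$ has a nontrivial action on a $\Lambda$-tree.}
As $P$ is perfect, this action is irreducible, and $P$ is not nilpotent-by-finite. By hypothesis $U(P)=U(G)$, so $P$ has finite index. Take $K\lhd P$ as in Proposition \ref{series}(2). If $K$ had a hyperbolic element, it would be nilpotent-by-finite by hypothesis and would act irreducibly by Lemma \ref{normal}(2), which is impossible. So the simple group $S=P/K$ acts nontrivially on a $\Lambda$-tree, by Lemma \ref{normal}(1).

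Let $H/K$ be a proper definable subgroup of $S$ containing a hyperbolic element. Then $H$ acts nontrivially through $H/K$, and $U(H)<U(G)$ because $P$ is connected. So $H$, and with it $H/K$, is nilpotent-by-finite. Thus Proposition \ref{borel} applies to $S$. A hyperbolic element with axis $L$ lies in $B(L)$, so (2) holds with $H_1=K$ and $H_2=P$.
\end{proof}

\section{Remarks}

\textbf{(1)} The overall plan, which is to reach a simple section and then study generous subgroups in it, is that of \cite{OH}. So are the use of $Z(C_G(g))$ for Theorem \ref{thm1} and the chain of multiples in Lemma \ref{cyclic}. Lemma \ref{normal} is well known; compare \cite[Lemma 4.2.9]{Chiswell} and \cite[Lemma 3.6]{OH}. Proposition \ref{series} is a variant of \cite[Proposition 2.4]{OH07} and of one step of Baudisch's series \cite{Baudisch}; see also \cite{Wagner}. We claim no novelty for it, and prove it so that those results need not be quoted.

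\smallskip
\textbf{(2)} The rank count in Claim 2 is that of Cherlin and Jaligot \cite{CJ}, which Mustafin extended to superstable groups (see \cite[Lemma 2.3]{OH}). Obtaining conjugacy or connectedness by intersecting two generic sets is a standard method in finite Morley rank \cite{CJ,Jaligot06}. What we add is the direct treatment of $M(L)$ and $B(L)$ in Lemma \ref{engel} and Claim 1, together with the observation in Claim 3 that the required hyperbolic element can be found inside $B(L)$. There the elliptic elements form a subgroup of infinite index, and this replaces Section 4 of \cite{OH}.

\smallskip
\textbf{(3)} We do not decide whether case (2) of Theorem \ref{thm3} occurs for real trees, nor whether a nontrivial amalgam with $[G_1:A]>2$ can be superstable (see \cite{OH,Jaligot12}).

\end{document}
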